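\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}

\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\syz{\Omega}
\def\D{\mathsf{D}}
\def\Db{\mathsf{D}^{\mathsf b}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\injdim}{inj\,dim}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{H}

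\begin{document}

\title[A subfunctor of Ext and splitting of the residue field]{A subfunctor of $\Ext$, splitting of the residue field, and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be a commutative Noetherian local ring, and let $\Ext_R(-,-)^\mu$ be the subfunctor of $\Ext$ given by additivity of the number of generators. We prove that $\Ext^i_R(k,N)^\mu\ne\Ext^i_R(k,N)$ for some $i\le n$ if and only if $k$ splits off, in the derived category, from the tensor product of $N$ with a finite free complex in degrees $0,\dots,n$. Such a module therefore generates $k$, and $n+1$ consecutive vanishings of $\Tor$ or $\Ext$ against it test finiteness of projective and injective dimension. The number $n+1$ is optimal. This strengthens criteria of Dao--Dey--Dutta, Avramov--Iyengar and Ferraro.
\end{abstract}
\maketitle

\section{Introduction}

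Let $(R,\m,k)$ be a commutative Noetherian local ring, and write $\mu(-)$ for the minimal number of generators. Every exact sequence $0\to N\to X\to M\to 0$ of finitely generated modules satisfies $\mu(X)\le\mu(M)+\mu(N)$. The classes of the sequences with equality, called $\mu$-additive, form a submodule $\Ext^1_R(M,N)^\mu$ of $\Ext^1_R(M,N)$. For $n\geq 1$, dimension shifting gives a submodule $\Ext^n_R(M,N)^\mu$ of $\Ext^n_R(M,N)$; see Definition \ref{def}, which also covers $n=0$.

Dao, Dey and Dutta \cite[Theorem 1.2]{DDD} showed that this subfunctor detects regularity. If $R$ has depth $t>0$, then it is regular exactly when $\Ext^1_R(k,N)^\mu=0$ for some $N$ of projective dimension $t-1$. It is also regular exactly when it is Cohen--Macaulay and $\Ext^t_R(k,N)^\mu=0$ for some $N\neq0$ of finite injective dimension. In both cases the full $\Ext$ module is non-zero, so that
\begin{equation}\tag{$*$}\label{star}
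\Ext^n_R(k,N)^\mu\ne\Ext^n_R(k,N)
\end{equation}
for $n=1$ or $n=t$. What does \eqref{star} say when nothing is assumed about $R$, $N$ or $n$? Which properties of the ring, besides regularity, can such a module detect?

Condition \eqref{star} has a history under a different description. By Lemma \ref{basic}, it says that the map $\Ext^n_R(k,N)\to\Ext^n_R(k,N/\m N)$ is non-zero. Avramov and Iyengar \cite[Theorem 2.4]{AI}, building on Lescot \cite{Les} and Martsinkovsky \cite{Mar}, proved that if this holds and $\pd_RN<\infty$, then $R$ is regular. Recently Ferraro \cite{Fer} proved that if it holds and $\Ext^j_R(N,R)=0$ for all $j\gg0$, then $R$ is Gorenstein. This answered a question of Takahashi on summands of syzygies of $k$. Non-zero quotients of syzygies of $k$ satisfy \eqref{star}, and Avramov \cite[Corollary 9]{Av96} showed that their Betti numbers have maximal growth. Burch submodules satisfy \eqref{star} with $n=1$, and Dey and Kobayashi \cite[Theorem 1.2]{DK}, extending a theorem of Burch, showed that two consecutive vanishings of $\Tor$ against them force finite projective dimension.

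These results draw numerical or vanishing consequences from \eqref{star}. Our main theorem identifies the structure behind them. Let $F$ be the minimal free resolution of $k$, and let $F_{\le n}$ be its subcomplex $0\to F_n\to\dots\to F_0\to0$.

\begin{theorem}\label{main}
Let $(R,\m,k)$ be a local ring, $N$ a finitely generated $R$-module and $n\ge0$ an integer. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\Ext^i_R(k,N)^\mu\ne\Ext^i_R(k,N)$ for some $i\le n$.
\item $k$ is a direct summand of $N\otimes_RF_{\le n}$ in the derived category of $R$.
\item $k$ is a direct summand of $N\otimes_RP$ in the derived category of $R$, for some complex $P=(0\to P_n\to\dots\to P_0\to0)$ of finitely generated free modules.
\end{enumerate}
\end{theorem}

In particular, \eqref{star} puts $k$ in $\thick(N)$, the thick subcategory of the derived category generated by $N$. So every property of $N$ that is stable under shifts, cones and summands passes to $k$. This appears to be new even when $N$ is a direct summand of a syzygy of $k$.

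We now describe the organization of the paper and the other results. Section \ref{sec2} contains preliminaries. Section \ref{sec3} proves Theorem \ref{main}, and shows that the first argument $k$ of $\Ext$ may be replaced by an Ulrich module of any dimension. Section \ref{sec4} derives the following extension of the regularity criteria of \cite{DDD}.

\begin{theorem}\label{detect}
Let $M$ be an Ulrich module of dimension $s$ over a local ring $R$, for instance $M=k$ and $s=0$. Let $N$ be a finitely generated module with $\Ext^i_R(M,N)^\mu\ne\Ext^i_R(M,N)$, and set $n=i+s$. Let $X\ne0$ be a finitely generated module and let $a\ge0$.
\begin{enumerate}[\rm(1)]
\item If $\Tor_j^R(X,N)=0$ for $a-n\le j\le a$, or if $\Ext^j_R(X,N)=0$ for $a\le j\le a+n$, then $\pd_RX<a$.
\item If $a\ge\depth X$ and $\Ext^j_R(N,X)=0$ for $a-n\le j\le a$, then $\injdim_RX<a$.
\item Each of the following is equivalent to $R$ being regular: $\pd_RN<\infty$; $\injdim_RN<\infty$; $\Ext^j_R(N,N)=0$ for $n+1$ consecutive values of $j\ge0$.
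\item Each of the following is equivalent to $R$ being Gorenstein: $N$ has finite G-dimension; $N$ has finite Gorenstein injective dimension; $\Ext^j_R(N,R)=0$ for $n+1$ consecutive values of $j$, the largest being at least $\depth R$.
\item $R$ is a complete intersection if and only if $N$ has finite CI-dimension, and $R$ is Cohen--Macaulay if and only if $N$ has finite CM-dimension.
\end{enumerate}
\end{theorem}

For every $n\geq1$, the number $n+1$ of vanishings in (1) and (2) cannot be lowered, even if $\Ext^n_R(k,N)^\mu=0$ (Example \ref{sharp}). For $M=k$, the criteria by projective dimension and by G-dimension are those of \cite{AI} and \cite{Fer}, and the criteria by injective dimension and CI-dimension are close to the results of \cite{Av96}. Part (4) replaces Ferraro's eventual vanishing of $\Ext_R(N,R)$ by finitely many vanishings. He also has a criterion in terms of bounded cohomology, which we do not treat. For $n=1$, the $\Tor$ statement in (1) gives back the result on Burch submodules quoted above.

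One may hope that, up to syzygies, \eqref{star} is the only way in which a module can generate $k$. Section \ref{sec5} shows that this is true over two large classes of rings, but false in general.

\begin{theorem}\label{converse}
For a finitely generated module $N\ne0$ over a local ring $R$, consider the conditions:
\begin{enumerate}[\rm(a)]
\item $\Ext^n_R(k,\syz^jN)^\mu\ne\Ext^n_R(k,\syz^jN)$ for some $n,j\ge0$.
\item $k\in\thick(N\oplus R)$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}. The converse holds if $R$ is a complete intersection or a Golod ring. It fails over some Artinian Gorenstein ring with $\m^3=0$.
\end{theorem}

The Golod case follows from Theorem \ref{main} and a recent result of Kobayashi and Mifune \cite{KM}.

Finally, \cite[Theorem 1.2]{DDD} contains two further criteria for rings of depth one, and Section \ref{sec6} determines their exact range. The equality $\Ext^1_R(-,-)^\mu=\m\Ext^1_R(-,-)$ is characterized among all local rings in Proposition \ref{five}. The criterion by extensions of Ulrich modules is freed from its faithfulness hypothesis in Theorem \ref{ulrich}, and is shown to fail in every dimension at least two in Example \ref{dimtwo}.

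\section{Preliminaries on the subfunctor $\Ext_R(-,-)^\mu$}\label{sec2}

Throughout, $(R,\m,k)$ is a commutative Noetherian local ring. Modules are finitely generated unless we say otherwise. Tensor products are over $R$ unless another ring is indicated, and syzygies $\syz^jM$ are taken in a minimal free resolution. Complexes are graded homologically. We write $\D(R)$ for the derived category, $\Sigma$ for its shift, and $\Db(R)$ for the subcategory of complexes with finitely generated total homology. We write $\eta:F\to k$ for the minimal free resolution of $k$, and $b_j$ for the rank of $F_j$.

\begin{dfn}\label{def}
For modules $M,N$ and $n\ge0$, let $\Ext^n_R(M,N)^\mu$ be the kernel of the natural map $\Ext^n_R(M,N)\to\Ext^n_R(M,N/\m N)$.
\end{dfn}

The next lemma shows that this agrees with the definition in \cite{DDD}. For $M=k$, part (2) is essentially \cite[Lemma 3.7]{Fer}.

\begin{lem}\label{basic}
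Let $M,N$ be modules.
\begin{enumerate}[\rm(1)]
\item $\Ext^1_R(M,N)^\mu$ consists of the classes of $\mu$-additive sequences, and $\Ext^n_R(M,N)^\mu\cong\Ext^1_R(\syz^{n-1}M,N)^\mu$ for $n\ge1$.
\item For $n\ge0$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Ext^n_R(M,N)^\mu\ne\Ext^n_R(M,N)$.
\item There are morphisms $\Sigma^{-n}M\xrightarrow{\alpha}N\xrightarrow{\beta}k$ in $\D(R)$ with $\beta\alpha\ne0$.
\item There is a homomorphism $\syz^nM\to N$ whose image is not contained in $\m N$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
(1) A sequence $0\to N\to X\to M\to0$ is $\mu$-additive if and only if $N/\m N\to X/\m X$ is injective. Injections of vector spaces split, so this holds if and only if the projection $N\to N/\m N$ extends to $X$. That means that the pushout of the sequence along this projection splits. The second assertion holds because dimension shifting is natural in $N$.

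(2) Conditions (i) and (ii) are equivalent because $N/\m N$ is a finite direct sum of copies of $k$. Let $G$ be the minimal free resolution of $M$. The cocycles in $\Hom_R(G_n,N)$ are the homomorphisms $\syz^nM\to N$, and $\Hom_R(G,N/\m N)$ has zero differential. Hence (i) and (iii) are equivalent.
\end{proof}

\begin{chunk}\label{base}
An \emph{Ulrich module of dimension $s$} is a non-zero Cohen--Macaulay module $M$ of dimension $s$ whose multiplicity $e(M)$ equals $\mu(M)$. If $k$ is infinite, then $\m M=(x_1,\dots,x_s)M$ for some $M$-regular sequence $x_1,\dots,x_s$ in $\m$: take a system of parameters of $M$ that is a reduction of $\m$ with respect to $M$ \cite[Corollary 4.6.10]{BH}.

Let $R\to R'$ be a flat local map such that $\m R'$ is the maximal ideal of $R'$. Base change to $R'$ commutes with syzygies and with the kernel in Definition \ref{def}, and it preserves Ulrich modules. We use this to complete $R$, or to make $k$ infinite by passing to $R[T]_{\m R[T]}$.
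\end{chunk}

\begin{chunk}\label{adj}
Let $P$ be a bounded complex of finitely generated free modules, and set $P^*=\Hom_R(P,R)$. On $\D(R)$, the functor $-\otimes P^*$ is both left and right adjoint to $-\otimes P$. A complex of $k$-vector spaces is isomorphic in $\D(R)$ to the direct sum of its shifted homology modules. Thus $k\otimes P^*$ is a finite direct sum of shifts of $k$. If $P$ lies in degrees $0,\dots,n$, then only $\Sigma^{-j}k$ with $0\le j\le n$ occur.
\end{chunk}

\section{Splitting off the residue field}\label{sec3}

We prove Theorem \ref{main} from two statements, one for each direction. The first needs no finiteness assumption. Its starting point is the duality between $\Ext^n_R(k,k)$ and $\Tor_n^R(k,k)$, which is also used in \cite[Lemma 3.1]{Fer}. The additional observation is that the relevant cycle lies in a finite part of the resolution, where it produces a splitting.

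\begin{prop}\label{key}
Let $Y\in\D(R)$, and let $\Sigma^{-n}k\xrightarrow{\alpha}Y\xrightarrow{\beta}k$ be morphisms with $\beta\alpha\ne0$. Then the composite
\[
Y\otimes F_{\le n}\xrightarrow{\ \beta\otimes1\ }k\otimes F_{\le n}\xrightarrow{\ 1\otimes\eta\ }k
\]
is a split epimorphism in $\D(R)$.
\end{prop}

\begin{proof}
Set $P=F_{\le n}$. Represent $\Sigma^n(\beta\alpha)$ by a chain map $f:F\to\Sigma^nk$. It is a non-zero linear map $F_n\to k$, so we can choose $z\in F_n$ with $f(z)\ne0$.

The map $1\otimes\eta:F\otimes F\to F\otimes k$ is a quasi-isomorphism, and its target has zero differential. Hence there is a cycle $w\in(F\otimes F)_n$ with $(1\otimes\eta)(w)=z\otimes1$. For degree reasons, $w$ lies in the subcomplex $F\otimes P$. The chain map
\[
g=f\otimes\eta:F\otimes P\longrightarrow\Sigma^nk
\]
satisfies $g(w)=f(z)\ne0$. Therefore $\HH_n(g)\ne0$.

In $\D(R)$ we have $F\otimes P\cong k\otimes P=\bigoplus_{j=0}^n\Sigma^jk^{b_j}$. The restriction of $g$ to the summand $\Sigma^nk^{b_n}$ is thus the $n$-th shift of a non-zero linear map $k^{b_n}\to k$. Such a map has a section, so $g$ is a split epimorphism in $\D(R)$. By construction, $g$ is the $n$-th shift of the composite
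\[
\Sigma^{-n}k\otimes P\xrightarrow{\ \alpha\otimes1\ }Y\otimes P\xrightarrow{\ \beta\otimes1\ }k\otimes P\xrightarrow{\ 1\otimes\eta\ }k.
\]
Hence the composite of the last two maps is a split epimorphism too.
\end{proof}

The second statement lets us remove a free complex from a factorization.

\begin{lem}\label{remove}
Let $N$ be a module and $P$ a bounded complex of finitely generated free modules. Suppose that morphisms $\Sigma^uk\xrightarrow{\alpha}N\otimes P\xrightarrow{\beta}\Sigma^vk$ satisfy $\beta\alpha\ne0$. Then there are integers $i$ and $l\ge0$ and morphisms $\Sigma^{-i}k\to N\to\Sigma^lk$ with non-zero composite. If $u=v=0$ and $P$ lies in degrees $0,\dots,n$, then one can take $l=0$ and $0\le i\le n$.
\end{lem}

\begin{proof}
Let $\alpha':\Sigma^uk\otimes P^*\to N$ and $\beta':N\to\Sigma^vk\otimes P^*$ be adjoint to $\alpha$ and $\beta$. Then $\beta$ is $\beta'\otimes P$ followed by the counit of the adjunction, so $(\beta'\otimes P)\alpha\ne0$. This last morphism is adjoint to $\beta'\alpha'$, whence $\beta'\alpha'\ne0$.

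By \ref{adj}, the source and target of $\beta'\alpha'$ are finite direct sums of shifts of $k$. Choose a non-zero component $\Sigma^{-i}k\to N\to\Sigma^lk$. Since $N$ is a module, $l\ge0$. In the special case, \ref{adj} gives $0\le i\le n$ and $l\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$: Lemma \ref{basic} and Proposition \ref{key} give a map $\beta:N\to k$ such that $\beta\otimes\eta:N\otimes F_{\le i}\to k$ is a split epimorphism. It factors through $N\otimes F_{\le n}$.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$: The identity of $k$ factors through $N\otimes P$. Apply Lemma \ref{remove} and then Lemma \ref{basic}.
\end{proof}

\begin{cor}\label{functor}
Assume that $N$ satisfies \eqref{star}. Then $k\in\thick(N)$. Moreover, a homological or cohomological functor on $\D(R)$ that vanishes on $N,\Sigma N,\dots,\Sigma^nN$ also vanishes on $k$.
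\end{cor}

\begin{proof}
The subcomplexes $N\otimes F_{\le j}$ filter $N\otimes F_{\le n}$ with quotients $\Sigma^jN^{b_j}$ for $0\le j\le n$. Now use Theorem \ref{main}.
\end{proof}

\begin{ex}
Let $N\ne0$ be a quotient of a finite direct sum of modules $\syz^ik$ with $i\le n$. By Nakayama's lemma, one of the summands does not map into $\m N$. By Lemma \ref{basic} and Theorem \ref{main}, $k$ is a direct summand of $N\otimes F_{\le n}$.

Next let $N$ be a Burch submodule of a module $X$, meaning that $\m(N:_X\m)\ne\m N$. For a suitable $u\in(N:_X\m)$, the map $\m\to N$ given by $r\mapsto ru$ has image not contained in $\m N$. So \eqref{star} holds with $n=1$.
\end{ex}

We end the section by changing the first argument.

\begin{prop}\label{first}
Let $M$ be an Ulrich module of dimension $s$. If $\Ext^i_R(M,N)^\mu\ne\Ext^i_R(M,N)$, then $N$ satisfies \eqref{star} with $n=i+s$.
\end{prop}

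\begin{proof}
By \ref{base}, we may assume that there is an $M$-regular sequence $x_1,\dots,x_s$ in $\m$ with $(x_1,\dots,x_s)M=\m M$. Let $K$ be its Koszul complex. Since $K^*\cong\Sigma^{-s}K$, we have $M\otimes K^*\cong\Sigma^{-s}(M/\m M)$ in $\D(R)$.

The complex $k\otimes K$ has zero differential, so the inclusion $R=K_0\to K$ induces a split monomorphism $k\to k\otimes K$. By adjunction, composition with the induced map $M\otimes K^*\to M$ is injective on $\Ext^i_R(M,k)$. Take $\Sigma^{-i}M\to N\to k$ with non-zero composite, as in Lemma \ref{basic}. The composite then remains non-zero after we precompose it with a suitable morphism $\Sigma^{-i-s}k\to\Sigma^{-i}M$. Lemma \ref{basic} finishes the proof.
\end{proof}

\section{Applications to rigidity and homological dimensions}\label{sec4}

We first record a form of Theorem \ref{detect}(1) and (2) that is valid for arbitrary modules.

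\begin{prop}\label{window}
Assume that $N$ satisfies \eqref{star}. Let $X$ be an $R$-module, not necessarily finitely generated, and let $a$ be an integer.
\begin{enumerate}[\rm(1)]
\item If $\Tor^R_j(X,N)=0$ for $a-n\le j\le a$, then $\Tor_a^R(X,k)=0$.
\item If $\Ext^j_R(X,N)=0$ for $a\le j\le a+n$, then $\Ext^a_R(X,k)=0$.
\item If $\Ext^j_R(N,X)=0$ for $a-n\le j\le a$, then $\Ext^a_R(k,X)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Corollary \ref{functor} to the three functors $\HH_a(X\otimes^{\mathbf L}-)$, $\Hom_{\D(R)}(X,\Sigma^a-)$ and $\Hom_{\D(R)}(-,\Sigma^aX)$. Their values on $\Sigma^jN$ are $\Tor^R_{a-j}(X,N)$, $\Ext_R^{a+j}(X,N)$ and $\Ext_R^{a-j}(N,X)$.
\end{proof}

\begin{chunk}\label{dims}
We recall the definitions needed for Theorem \ref{detect}(5). Consider diagrams of local maps $R\to R'\leftarrow Q$, with the first map flat and the second surjective. A module $N$ has finite CI-dimension if $\pd_Q(R'\otimes N)<\infty$ for some diagram in which the kernel of $Q\to R'$ is generated by a regular sequence. It has finite CM-dimension if $R'\otimes N$ has finite G-dimension over $Q$ for some diagram in which the kernel is a G-perfect ideal.

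If $R$ is a complete intersection, then all modules have finite CI-dimension, and if $k$ has finite CI-dimension, then $R$ is a complete intersection \cite[Theorem 1.3]{AGP}. The same statements hold for the Cohen--Macaulay property and CM-dimension \cite[Section 3]{Ger}.
\end{chunk}

\begin{proof}[Proof of Theorem \ref{detect}]
By Proposition \ref{first}, $N$ satisfies \eqref{star}. In particular, $k\in\thick(N)$.

(1) By Proposition \ref{window}, the $a$-th Betti number of $X$ is zero.

(2) By Proposition \ref{window}, $\Ext^a_R(k,X)=0$. On the other hand, $\Ext^j_R(k,X)\ne0$ whenever $\depth X\le j\le\injdim_RX$, by \cite{FFGR,Rob}.

(3) All three conditions hold over a regular ring. If $N$ has finite projective or injective dimension, then so does $k\in\thick(N)$, and $R$ is regular. The condition on $\Ext_R(N,N)$ gives $\pd_RN<\infty$ by (1).

(4) All three conditions hold over a Gorenstein ring; see \cite{Chr}. Finite G-dimension of $N$ gives $\Ext^j_R(N,R)=0$ for $j\gg0$, so the first condition implies the third. The third implies that $R$ is Gorenstein, by (2) with $X=R$.

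Suppose that $N$ has finite Gorenstein injective dimension, and let $E$ be the injective hull of $k$. Gorenstein injective modules $I$ satisfy $\Ext^{>0}_R(E,I)=0$, so $\Ext^j_R(E,N)=0$ for $j\gg0$. Proposition \ref{window} gives $\Ext^a_R(E,k)=0$ for $a\gg0$. Write $(-)^\vee=\Hom_R(-,E)$. Then
\[
\Ext^a_R(E,k)\cong\Tor_a^R(E,k)^\vee\cong\Ext^a_R(k,R)^{\vee\vee},
\]
so $R$ is Gorenstein.

(5) By \ref{dims}, it suffices to show that finiteness of either dimension passes from $N$ to $k$. Fix a diagram $R\to R'\leftarrow Q$ that witnesses it for $N$. The functor $R'\otimes-:\Db(R)\to\Db(Q)$ is exact, so $R'\otimes k$ belongs to the thick subcategory of $\Db(Q)$ generated by $R'\otimes N$. Complexes of finite projective dimension form a thick subcategory of $\Db(Q)$. So do complexes of finite G-dimension, since they are the complexes that are reflexive with respect to $\mathbf R\!\Hom_Q(-,Q)$ \cite[Chapter 2]{Chr}. Hence the same diagram works for $k$.
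\end{proof}

The following example shows that $n$ consecutive vanishings are not enough, in any of the three forms.

\begin{ex}\label{sharp}
Let $n\ge1$, and set
\begin{gather*}
R=k[[x_1,\dots,x_n,y_1,\dots,y_n]]/(x_1y_1,\dots,x_ny_n),\\
N=R/(x_1,\dots,x_n),\qquad X=R/(y_1,\dots,y_n).
\end{gather*}
The ring $R$ is a complete intersection of dimension $n$. The modules $N$ and $X$ are non-free Ulrich modules of dimension $n$. The identity of $N$ does not lie in $\Ext^0_R(N,N)^\mu$, so Proposition \ref{first} shows that $N$ satisfies \eqref{star}. As $\Ext^n_R(k,N)\cong k$, we even have $\Ext^n_R(k,N)^\mu=0$.

The sequence $y_1,\dots,y_n$ is $N$-regular and kills $X$, so $\Ext^j_R(X,N)=0$ for $j<n$. Let $T$ be a minimal complete resolution of $X$. The Tate cohomology $\widehat{\Ext}{}^j_R(X,N)$ is the cohomology of $\Hom_R(T,N)\cong T^*\otimes N$. It equals $\Ext^j_R(X,N)$ for $j>0$, and it is a quotient of $\Hom_R(X,N)$ for $j=0$. Hence it vanishes for $0\le j<n$.

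Truncating $T$ and $T^*$ far enough to the right, we obtain minimal free resolutions of modules $X'$ and $X''$ of infinite projective dimension. Each of $\Ext^j_R(X',N)$ and $\Tor_j^R(X'',N)$ vanishes for $n$ consecutive values of $j$, which can be made as large as we like.

By symmetry, $\widehat{\Ext}{}^j_R(N,X)=0$ for $0\le j<n$. Thus $\Ext^{a+j}_R(N,\syz^aX)=0$ for all $a\ge1$ and $0\le j<n$, although $\syz^aX$ has infinite injective dimension.
\end{ex}

\section{Modules that generate the residue field}\label{sec5}

This section proves Theorem \ref{converse}. We begin with complete intersections, for which we need the following standard facts.

\begin{chunk}\label{ci}
Let $R=Q/(f_1,\dots,f_c)$, where $(Q,\n)$ is a regular local ring of dimension $e$ and $f_1,\dots,f_c$ is a regular sequence in $\n^2$. There are cohomology operators $\chi_1,\dots,\chi_c$ of degree two that act on $\Ext_R(X,Y)$ for all $X,Y\in\Db(R)$, and composition is bilinear for this action \cite{AS}. Thus $\Ext_R(X,k)$ and $\Ext_R(k,X)$ are graded modules over $S=k[\chi_1,\dots,\chi_c]$. The Yoneda algebra $A=\Ext_R(k,k)$ is a free $S$-module of finite rank, and $A/(\chi_1,\dots,\chi_c)A$ is an exterior algebra on $e$ generators of degree one; see \cite{Sjo} and \cite[Section 10.2]{Av98}.
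\end{chunk}

\begin{prop}\label{ciprop}
Let $R$ be a complete intersection, and let $N\ne0$ be a module with $k\in\thick(N\oplus R)$. Then some syzygy of $N$ satisfies \eqref{star} for some $n$.
\end{prop}

\begin{proof}
By \ref{base}, we may complete $R$ and use the notation of \ref{ci}. Lift the monomial basis of the exterior algebra to a homogeneous $S$-basis of $A$. Let $\lambda:A\to S$ take the coefficient of the basis element of degree $e$. Modulo $(\chi_1,\dots,\chi_c)$, the form $(a,b)\mapsto\lambda(ab)$ is the usual perfect pairing on the exterior algebra. By the graded Nakayama lemma, it is a perfect pairing over $S$.

Let $L$ be obtained from $S$ by inverting all non-zero homogeneous elements. Every graded $L$-module is free. For $X\in\Db(R)$, the rule $\alpha\mapsto(\beta\mapsto\lambda(\beta\alpha))$ defines a map to the graded dual
\[
\theta_X:\Ext_R(k,X)\otimes_SL\longrightarrow\Hom_L\big(\Ext_R(X,k)\otimes_SL,\,L\big).
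\]
This is a natural transformation between homological functors of $X$, and it is bijective on the shifts of $k$. By the five lemma, it is bijective for all $X\in\thick(k)$.

We claim that $\Ext_R(N,k)\otimes_SL\ne0$. If $c=0$, this holds because $N\ne0$. If $c>0$, the complexes $X$ with $\Ext_R(X,k)\otimes_SL=0$ form a thick subcategory that contains $R$ but not $k$. By hypothesis, it cannot contain $N$.

Let $K$ be the Koszul complex on generators of $\m$, and set $X=N\otimes K$. Its homology has finite length, so $X\in\thick(k)$. It is obtained from $N$ by repeatedly taking cones of multiplication by elements of $\m$. These elements act as zero on $\Ext_R(-,k)$, so the resulting long exact sequences break into short ones. Hence $\Ext_R(X,k)\otimes_SL\ne0$. Since $\theta_X$ is bijective, there are homogeneous elements $\alpha\in\Ext_R(k,X)$ and $\beta\in\Ext_R(X,k)$ with $\beta\alpha\ne0$.

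Lemma \ref{remove} now gives morphisms $\Sigma^{-i}k\to N\to\Sigma^lk$ with non-zero composite. The second is represented by a homomorphism $\syz^lN\to k$, so it factors as $N\to\Sigma^l\syz^lN\to\Sigma^lk$. By Lemma \ref{basic}, $\syz^lN$ satisfies \eqref{star} with $n=i+l$.
\end{proof}

Next we give the counterexample.

\begin{prop}\label{counter}
Let $k$ be a field, and set
\[
R=k[x_1,\dots,x_4]/(x_1^2,\,x_2^2,\,x_3^2,\,x_4^2,\,x_1x_3,\,x_1x_4,\,x_2x_3,\,x_2x_4,\,x_1x_2-x_3x_4).
\]
Let $N_1=R/(x_2,x_3,x_4)$, $N_2=R/(x_3,x_4)$ and $N=N_1\oplus N_2$. Then $R$ is Artinian Gorenstein with $\m^3=0$, and $k\in\thick(N)$. However, no syzygy of $N$ satisfies \eqref{star} for any $n$.
\end{prop}

\begin{proof}
The ring $R$ has basis $1,x_1,\dots,x_4,x_3x_4$, and its socle is spanned by $x_3x_4$. The module $N_r$ has basis $1,x_1,\dots,x_r$. The exact sequence $0\to k\to N_2\to N_1\to0$ shows that $k\in\thick(N)$.

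The listed quadrics form a Gr\"obner basis, so $R$ is Koszul. Its Yoneda algebra is therefore the quadratic dual \cite{PP}:
\[
A=k\langle y_1,\dots,y_4\rangle/(y_1y_2+y_2y_1+y_3y_4+y_4y_3),
\]
where the $y_i\in\Ext^1_R(k,k)$ are dual to the $x_i$. The word $y_4y_3$ has no overlap with itself. By the diamond lemma, the words not containing $y_4y_3$ form a basis of $A$. Hence the maps $A^2\to A$ sending $(a_1,a_2)$ to $a_1y_1+a_2y_2$ and to $y_1a_1+y_2a_2$ are both injective.

We claim that every composite $\Sigma^uk\xrightarrow{\alpha}N_r\xrightarrow{\beta}\Sigma^vk$ is zero. There is an exact triangle
\[
k^r\xrightarrow{\ \iota\ }N_r\xrightarrow{\ \pi\ }k\xrightarrow{\ \delta\ }\Sigma k^r
\]
in which the components of $\delta$ are $y_1,\dots,y_r$, up to sign. From $\delta\pi\alpha=0$ we get $y_1\cdot(\pi\alpha)=0$. Thus $\pi\alpha=0$, and $\alpha$ factors through $\iota$. Write $\beta\iota=(a_1,\dots,a_r)$. From $\beta\iota\circ\Sigma^{-1}\delta=0$ we get $\sum a_iy_i=0$. Thus $\beta\iota=0$, and the claim follows.

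Suppose that $\syz^jN$ satisfies \eqref{star}. Then so does $\syz^jN_r$ for $r=1$ or $r=2$. Take $\Sigma^{-n}k\xrightarrow{\alpha}\syz^jN_r\xrightarrow{\beta}k$ with $\beta\alpha\ne0$. Replacing $\alpha$ by $\alpha y_1^m$ keeps the composite non-zero, so we may assume $n>j$. As $R$ is self-injective, the iterated connecting map $\Ext^{n-j}_R(k,N_r)\to\Ext^n_R(k,\syz^jN_r)$ is surjective. So $\alpha$ factors through $\Sigma^{-j}N_r$, and $\beta\alpha=0$ by the claim. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Since $\syz^jN\in\thick(N\oplus R)$, Corollary \ref{functor} shows that (a) implies (b). Propositions \ref{ciprop} and \ref{counter} give the assertions on complete intersections and on Gorenstein rings.

Let $R$ be Golod of embedding dimension $e$, and assume (b). A regular ring is a complete intersection, so we may assume that $R$ is singular. Then (b) forces $\pd_RN=\infty$. Kobayashi and Mifune show that, for a module $N$ of infinite projective dimension over a Golod ring, $k$ is a direct summand of $\syz^eN\otimes K$ in $\D(R)$, where $K$ is the Koszul complex on a minimal generating set of $\m$ \cite[proof of Corollary 2.4]{KM}. Theorem \ref{main} now gives (a), with $j=e$ and some $n\le e$.
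\end{proof}

\section{The criteria in depth one and their range}\label{sec6}

\subsection{Comparison with $\m\Ext^1_R(-,-)$}
By \cite[Theorem 1.2]{DDD}, a ring of depth one satisfies condition (1) below if and only if it is regular. Without an assumption on depth, only a few Artinian rings have to be added.

\begin{prop}\label{five}
For a local ring $R$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\Ext^1_R(M,N)^\mu=\m\Ext^1_R(M,N)$ for all modules $M,N$.
\item $R$ is a discrete valuation ring, or $\m$ is principal and $\m^2=0$.
\end{enumerate}
\end{prop}

\begin{proof}
$(2)\Rightarrow(1)$: The case of a discrete valuation ring is in \cite[Theorem 1.2]{DDD}. In the other case, $R$ is self-injective and every module is a direct sum of copies of $R$ and $k$. So only $M=N=k$ has to be checked, and there both sides are zero.

$(1)\Rightarrow(2)$: By (1), a $\mu$-additive extension of $M$ by $N$ splits whenever $\m\Ext^1_R(M,N)=0$. Suppose $\mu(\m)\ge2$. Choose an ideal $\m^2\subseteq J\subseteq\m$ with $\dim_k\m/J=2$, and let $Y$ be the Matlis dual of $R/J$. Then $Y$ has length three, $\mu(Y)=2$, and its socle $\m Y$ is simple. A minimal generator $u$ of $Y$ spans a submodule of length two. The sequence $0\to Ru\to Y\to k\to0$ is $\mu$-additive and does not split, a contradiction. Hence $\m=(x)$ for some $x$.

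If $x$ is not nilpotent, then $R$ is a discrete valuation ring. Otherwise let $\ell$ be minimal with $x^\ell=0$, and suppose $\ell\ge3$. Set $N=R/(x^{\ell-1})$. Then $\syz N\cong k$, so $\m\Ext^1_R(N,N)=0$. The maps $1\mapsto(x,1)$ and $(a,b)\mapsto a-xb$ give a $\mu$-additive exact sequence
\[
0\to N\to R\oplus R/(x^{\ell-2})\to N\to0.
\]
It does not split, since $x^{\ell-1}$ does not kill the middle term. Hence $\ell\le2$.
\end{proof}

\subsection{Extensions of Ulrich modules}
The last criterion in \cite[Theorem 1.2]{DDD} concerns Ulrich modules $M,N$ of dimension one over a one-dimensional Cohen--Macaulay ring. It says that if $N$ is faithful and every extension of $M$ by $N$ is Ulrich, then $R$ is regular. We classify all such pairs, over any local ring and without faithfulness.

\begin{theorem}\label{ulrich}
Let $M,N$ be Ulrich modules of dimension one over a local ring $R$. The following are equivalent:
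\begin{enumerate}[\rm(1)]
\item In every exact sequence $0\to N\to X\to M\to0$, the module $X$ is Ulrich.
\item There is a prime ideal $\p$ such that $R_\p$ is a field, $R/\p$ is a discrete valuation ring, and $M$ and $N$ are free $R/\p$-modules.
\end{enumerate}
\end{theorem}

If $N$ is faithful, then $\p=0$ in (2), which is the cited criterion. The proof uses the following lemma, in which $M$ is arbitrary.

\begin{lem}\label{dimone}
Let $N$ be an Ulrich module of dimension one, $M$ a module, and $n\ge0$. Then $\Ext^n_R(M,N)^\mu=\Ext^n_R(M,N)$ if and only if $\Hom_R(\syz^nM,N)=0$.
\end{lem}

\begin{proof}
By \ref{base}, we may assume that $\m N=xN$ for an $N$-regular element $x\in\m$. Set $H=\Hom_R(\syz^nM,N)$. By Lemma \ref{basic}, the equality in question holds if and only if every element of $H$ has image in $xN$. As $x$ is $N$-regular, this means $H=xH$. By Nakayama's lemma, it means $H=0$.
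\end{proof}

\begin{proof}[Proof of Theorem \ref{ulrich}]
Any $X$ as in (1) is Cohen--Macaulay of dimension one, and $e(X)=\mu(M)+\mu(N)$. So $X$ is Ulrich if and only if the sequence is $\mu$-additive. By Lemma \ref{dimone}, condition (1) is equivalent to $\Hom_R(\syz M,N)=0$, that is, to $\supp(\syz M)\cap\Ass N=\emptyset$.

If (2) holds, then $\syz M$ is a direct sum of copies of $\p$, we have $\p R_\p=0$, and $\Ass N=\{\p\}$. So (1) holds.

Assume (1), and let $\p\in\Ass N$. Then $\dim R/\p=1$ and $M_\p\cong R_\p^{\mu(M)}$. Thus $\p$ is minimal in $\supp M$, and $R_\p$ has finite length. Writing $\ell$ for length, the associativity formula gives
\[
\mu(M)=e(M)=\sum_{\q\in\Ass M}\ell(M_\q)\,e(R/\q)\ \ge\ \mu(M)\,\ell(R_\p)\,e(R/\p).
\]
It follows that $\Ass M=\{\p\}$, that $R_\p$ is a field, and that $e(R/\p)=1$. A one-dimensional local domain of multiplicity one is a discrete valuation ring. Since $\p\in\Ass N$ was arbitrary, $\Ass N=\{\p\}$ as well. Thus $M$ and $N$ embed in their localizations at $\p$, which are killed by $\p$. They are therefore torsion-free over $R/\p$, hence free.
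\end{proof}

The criterion does not extend to any higher dimension, even for domains and even with $M=N$.

\begin{ex}\label{dimtwo}
Let $d\ge2$, and let $Q=k[[x,y,z,t_1,\dots,t_{d-2}]]$, with maximal ideal $\n$. Set
\[
\Phi=\begin{pmatrix}z&xy\\ y^2&z+x^2\end{pmatrix},\qquad f=\det\Phi=z^2+x^2z-xy^3,\qquad R=Q/(f).
\]
As a polynomial in $z$, $f$ is distinguished and is Eisenstein at $x$. So $R$ is a domain of dimension $d$ and multiplicity two. The cokernel $M$ of $\Phi$ is a maximal Cohen--Macaulay $R$-module of rank one with $\mu(M)=2$. It is thus a faithful Ulrich module. We show that $X$ is Ulrich in every exact sequence $0\to M\to X\to M\to0$ of $R$-modules.

Over $Q$, the module $X$ has a presentation matrix $\Psi=\left(\begin{smallmatrix}\Phi&B\\0&\Phi\end{smallmatrix}\right)$ for some $2\times2$ matrix $B$. Since $fX=0$, the matrix $f\Psi^{-1}$ has entries in $Q$. Its upper right block is $-f^{-1}\Phi'B\Phi'$, where $\Phi'$ is the adjugate of $\Phi$. So $\Phi'B\Phi'=0$ over $R$. Over the fraction field of $R$, the matrix $\Phi'$ has rank one, which gives $\Phi'B\Phi'=\tr(B\Phi')\Phi'$. Hence $\tr(B\Phi')\in(f)$.

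The four entries of $\Phi$ minimally generate the ideal $I=(z,x^2,xy,y^2)$, and $f\in\n I$. The element $\tr(B\Phi')$ is a linear combination of these four generators whose coefficients are, up to sign, the four entries of $B$. So all entries of $B$ lie in $\n$. Therefore $\mu(X)=4=e(X)$, and $X$ is Ulrich, although $R$ is singular.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Av96} L. L. Avramov, \emph{Modules with extremal resolutions}, Math. Res. Lett. \textbf{3} (1996), 319--328.

\bibitem{Av98} L. L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra (Bellaterra, 1996), Progr. Math. \textbf{166}, Birkh\"auser, Basel, 1998, 1--118.

\bibitem{AGP} L. L. Avramov, V. N. Gasharov and I. V. Peeva, \emph{Complete intersection dimension}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{86} (1997), 67--114.

\bibitem{AI} L. L. Avramov and S. B. Iyengar, \emph{Bass numbers over local rings via stable cohomology}, J. Commut. Algebra \textbf{5} (2013), 5--15; arXiv:1208.4458.

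\bibitem{AS} L. L. Avramov and L.-C. Sun, \emph{Cohomology operators defined by a deformation}, J. Algebra \textbf{204} (1998), 684--710.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Stud. Adv. Math. \textbf{39}, Cambridge University Press, 1998.

\bibitem{Chr} L. W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Math. \textbf{1747}, Springer, 2000.

\bibitem{DDD} H. Dao, S. Dey and M. Dutta, \emph{Exact subcategories, subfunctors of $\Ext$, and some applications}, arXiv:2205.15297.

\bibitem{DK} S. Dey and T. Kobayashi, \emph{Vanishing of (co)homology of Burch and related submodules}, arXiv:2201.01023.

\bibitem{Fer} L. Ferraro, \emph{On a question of Takahashi concerning direct summands of syzygies}, arXiv:2611.01630.

\bibitem{FFGR} R. Fossum, H.-B. Foxby, P. Griffith and I. Reiten, \emph{Minimal injective resolutions with applications to dualizing modules and Gorenstein modules}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{45} (1975), 193--215.

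\bibitem{Ger} A. A. Gerko, \emph{On homological dimensions}, Sb. Math. \textbf{192} (2001), 1165--1179.

\bibitem{KM} T. Kobayashi and Y. Mifune, \emph{Uniform dominance of Golod local rings}, arXiv:2611.28910.

\bibitem{Les} J. Lescot, \emph{La s\'erie de Bass d'un produit fibr\'e d'anneaux locaux}, Lecture Notes in Math. \textbf{1029}, Springer, 1983, 218--239.

\bibitem{Mar} A. Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra \textbf{110} (1996), 9--13.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. \textbf{37}, Amer. Math. Soc., 2005.

\bibitem{Rob} P. Roberts, \emph{Two applications of dualizing complexes over local rings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 103--106.

\bibitem{Sjo} G. Sj\"odin, \emph{A set of generators for $\Ext_R(k,k)$}, Math. Scand. \textbf{38} (1976), 199--210.

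\end{thebibliography}

\end{document}
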